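\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\X}{\mathsf{x}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Regularity Threshold for Global Fluctuations\\ in General $\beta$ Dyson Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much Sobolev regularity the central limit theorem for linear statistics of Dyson Brownian motion requires. For every $\beta>0$ the critical exponent is $s_\beta=\max(1/2,\,1-2/\beta)$. If $s>s_\beta$, the variance of a linear statistic is bounded by a constant times the squared $H^s$ norm of the test function, uniformly in the number of particles, the time and the initial configuration. Gaussian fluctuations with Bender's covariance then follow from weak convergence of the initial data alone, with no restriction on the support of the test function. If $s<s_\beta$ both statements fail, and the variance bound fails already for the Gaussian $\beta$-ensemble.
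\end{abstract}

\section{Introduction}

Let $\beta,\sigma>0$ and let $B^1,\dots,B^n$ be independent standard Brownian motions. This paper concerns the system
\begin{equation}\label{SDE}
d\lambda_t^i=\frac{2\sigma}{\sqrt{n\beta}}\,dB_t^i-\lambda_t^i\,dt+\frac{2\sigma^2}{n}\sum_{j\neq i}\frac{dt}{\lambda_t^i-\lambda_t^j},\qquad i=1,\dots,n,
\end{equation}
started from deterministic points $\lambda_0^1\le\dots\le\lambda_0^n$. For $\beta=1,2,4$ it describes the eigenvalues of a matrix Ornstein--Uhlenbeck process. For every $\beta$ its invariant law is the Gaussian $\beta$-ensemble, whose density is proportional to
\begin{equation}\label{gibbs}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\exp\Big\{-\frac{\beta n}{4\sigma^2}\sum_j\lambda_j^2\Big\}.
\end{equation}
When all particles start at the origin, the law at any positive time is a dilate of (\ref{gibbs}). We write
\[
X_t^n=\frac1n\sum_i\delta_{\lambda_t^i},\qquad Y_t^n(f)=\sum_if(\lambda_t^i)-\E\sum_if(\lambda_t^i)
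\]
for the empirical measure and the centred linear statistics. For smooth $f$, the variable $Y_t^n(f)$ has a Gaussian limit without any normalization. We ask for which Sobolev spaces $H^s=H^s(\R)$ this remains true. The limiting variance suggests the threshold $1/2$. We show that the threshold is
\[
s_\beta=\max\Big(\frac12,\ 1-\frac2\beta\Big),
\]
so that the suggestion is correct exactly when $\beta\le4$.

\begin{example}
Let $W$ be a GOE, GUE or GSE matrix with limiting spectrum $[-2,2]$, and let $A$ be any deterministic matrix of the same size and symmetry class. Theorem \ref{main} gives $\Var\mathrm{Tr}f(A+W)\le C_s\|f\|_{H^s}^2$ for every $s>1/2$. The constant depends neither on $A$ nor on the dimension. In particular the support of $f$ may contain any number of spectral edges and cusps.
\end{example}

Israelsson \cite{Is} proved the central limit theorem for (\ref{SDE}) with test functions of class $C^6$, assuming that $X_0^n$ converges at rate $1/n$. Under the same assumptions Bender \cite{Be} computed the mean and covariance. Unterberger \cite{U} extended these results to more general potentials. Mesoscopic limit theorems were obtained by Duits and Johansson \cite{DJ} for $\beta=2$, and by Huang and Landon \cite{HL} and Adhikari and Huang \cite{AH} for $\beta\ge1$. All of these works use differentiable test functions.

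Rough test functions have mostly been studied for static ensembles. Johansson \cite{J} conjectured that finiteness of the limiting variance should suffice. For the GUE and bounded $f$ see Sosoe and Wong \cite{SW} and Kopel \cite{K}. Landon and Sosoe \cite{LS} reached $H^{1/2+\eps}$ for smooth Wigner matrices and functions supported in the bulk. On the circle, $H^{1/2}$ suffices when $\beta\le2$ (Gorbunov \cite{G}), while Lambert \cite{La} deduced from \cite{JM} that it does not when $\beta=4$. The exponent $1-2/\beta$ reflects the term $r^{-4/\beta}\cos2\pi r$ in the pair correlation of the $\mathrm{Sine}_\beta$ process, predicted by Forrester and Haldane and recently established by Assiotis \cite{A}. For even $\beta$, Desrosiers and Forrester \cite{DF} found the corresponding oscillation of the one-point density of (\ref{gibbs}).

The preprint of Zhang \cite{Z} states the $H^{1/2+\eps}$ variance bound and central limit theorem for (\ref{gibbs}), for functions supported in the bulk and all $\beta>0$. Our results contain that statement for $\beta\le4$, and they show that its variance bound cannot hold for $\beta>4$. (The argument in \cite{Z} uses relaxation to equilibrium at a rate of order $n$, whereas the spectral gap is of order one.)

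Several of our tools are borrowed. Local laws along complex characteristics come from \cite{HL}. The comparison of two solutions driven by the same noise was developed in \cite{BEYY,LSY,Bo}. The dyadic decomposition of $f$ is that of \cite{SW}, and \cite{LS} uses Gaussian fluctuations of the particle positions to damp high frequencies. We add a contraction estimate that holds for arbitrary initial data (Lemma \ref{contraction}), and we combine it with a periodicity in the phase of the characteristic polynomial to obtain the exact exponent.

\section{Main results}

If $X_0^n$ converges weakly to a probability measure $X_0$, then $X_t^n$ converges to a deterministic measure $X_t$ \cite{RS,CL}. Let $M(t,z)=\int(x-z)^{-1}dX_t(x)$, and for $t_1\ge t_2\ge0$ put
\[
h_{t_1}^{t_2}(z)=ze^{t_1-t_2}+\sigma^2(e^{t_1-t_2}-e^{t_2-t_1})M(t_1,z),\qquad h_t=h_t^0 .
\]
We first recall the result that we extend. It is not used in the proofs.

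\begin{theorem}[Bender \cite{Be}]
Suppose that $n(X_0^n-X_0)$ converges to a tempered distribution that annihilates constants, and that its Stieltjes transform is $O(1/|\im z|)$ uniformly in $n$. Then the variables $n\int(x-z)^{-1}d(X_t^n-X_t)$ are asymptotically jointly Gaussian. For $t_1\geq t_2$ their limiting covariance is
\begin{equation}\label{cov}
\frac2\beta\,\frac{\partial^2}{\partial z_1\partial z_2}\log\frac{h_{t_1}(z_1)-h_{t_2}(z_2)}{h_{t_1}^{t_2}(z_1)-z_2}.
\end{equation}
\end{theorem}

Covariances of complex variables are understood bilinearly, and (\ref{cov}) is extended across its removable singularities. For $s>1/2$ we identify $f\in H^s$ with its continuous representative.

\begin{theorem}[Variance bound and central limit theorem]\label{main}
Let $\beta>0$ and $s>s_\beta$.
\begin{enumerate}
\item[(i)] There is a constant $C=C(\beta,\sigma,s)$ such that
\[
\Var Y_t^n(f)\le C\|f\|_{H^s}^2
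\]
for all $n$, all $t\ge0$, all initial configurations and all real $f\in H^s$.
\item[(ii)] Suppose that $X_0^n\to X_0$ weakly. For any times $t_1,\dots,t_k$ and real $f_1,\dots,f_k\in H^s$, the vector $(Y_{t_j}^n(f_j))_{j\le k}$ converges in distribution, together with its second moments, to a centred Gaussian vector. For each pair of times, the covariance is the unique continuous bilinear form on $H^s$ that is given by (\ref{cov}) on the functions $(\cdot-z_1)^{-1}$, $(\cdot-z_2)^{-1}$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{upper}.

\begin{remark}
We centre by the expectation because no rate is assumed in $X_0^n\to X_0$. The proof also gives the mean of the Stieltjes transform:
\[
\E\sum_i\frac1{\lambda_t^i-z}=nM_n(t,z)+\frac12\Big(\frac2\beta-1\Big)\frac{h_t''(z)}{h_t'(z)}+o(1),
\]
where $M_n$ is defined like $M$ with $X_0^n$ in place of $X_0$. The correction term is the one found in \cite{Be}.
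\end{remark}

\begin{corollary}[Equilibrium fluctuations]
For the ensemble (\ref{gibbs}) and real $f\in H^s$, $s>s_\beta$, the centred linear statistic has variance at most $C\|f\|_{H^s}^2$ and is asymptotically Gaussian.
\end{corollary}
\begin{proof}
Start all particles at the origin and dilate.
\end{proof}

\begin{theorem}[Sharpness]\label{sharp}
Let $\beta>0$, $s<s_\beta$ and $t>0$.
\begin{enumerate}
\item[(i)] There is a continuous $f\in H^s$, supported in $[-\sigma,\sigma]$, whose linear statistic under (\ref{gibbs}) has unbounded variance as $n\to\infty$.
\item[(ii)] There are a continuous $f\in H^s$ and initial data with $X_0^n\to\delta_0$ such that $\sum_if(\lambda_t^i)-c_n$ is not tight for any constants $c_n$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{lower}. We do not decide the endpoint $s=s_\beta$.

\section{Proof of Theorem \ref{main}}\label{upper}

Put $\kappa=2/\beta$ and $\alpha=\min(1,2\kappa)$, so that $2s_\beta=2-\alpha$. We work with
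\begin{equation}\label{DBM}
dx_j=\sqrt\kappa\,dB_j+\sum_{k\ne j}\frac{dr}{x_j-x_k}.
\end{equation}
The process $e^{-t}x(\sigma^2(e^{2t}-1)/n)$ solves (\ref{SDE}). By Brownian scaling, a single $\lambda_t$ also has the law of $x(\sigma^2(1-e^{-2t})/n)$ started from $e^{-t}\lambda_0$. It therefore suffices to study $x(\tau)$ for $0<\tau\le T/n$, with $T$ fixed. We may assume that $n$ is large, since for bounded $n$ part (i) follows from the Sobolev embedding.

Write $L=\log n$, and $a\prec b$ or $a=O_\prec(b)$ if $|a|\le L^Cb$ for some constant $C$. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-\infty})$, that is, $O(n^{-p})$ for every $p$. Constants never depend on $n$, $\tau$, the initial configuration or the spectral parameter. We use repeatedly that a continuous martingale with bracket at most $b^2$ is uniformly $O_\prec(b)$ w.o.p.

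By \cite{CL}, equation (\ref{DBM}) has a unique strong solution from every $x_1\le\dots\le x_n$, and each $1/|x_j-x_k|$ is integrable in time. For two solutions driven by the same noise, $v=\tilde x-x$ satisfies
\begin{equation}\label{difference}
\frac{dv_j}{dr}=\sum_{k\ne j}\frac{v_k-v_j}{(x_j-x_k)(\tilde x_j-\tilde x_k)},
\end{equation}
so $\|v\|_1$ does not increase. By It\^o's formula, $\|x(r)-x(0)\|_2^2$ has drift
\begin{equation}\label{displacement}
\kappa n+\sum_{j\ne k}\Big(1-\frac{x_j(0)-x_k(0)}{x_j-x_k}\Big)\le(1+\kappa)n^2 .
\end{equation}
Groups of particles started at mutual distance $R$ therefore stay at distance $R/2$ with probability tending to one as $R\to\infty$. They then exert drifts $O(1/R)$ on each other, and by (\ref{difference}) they evolve independently in the limit.

Let $\mu_r$ be $n$ times the free convolution of $\frac1n\sum_j\delta_{x_j(0)}$ with the semicircle law of variance $nr$, and let $m_r(z)=\int(v-z)^{-1}d\mu_r(v)$. We use the following facts from \cite{Bi}: $\partial_rm_r=m_rm_r'$, $|m_r|^2\le n/r$, and
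\[
m_\tau(z)=m_r(\omega_r(z)),\qquad\text{where }\ \omega_r(z)=z+(\tau-r)m_\tau(z),\quad0\le r\le\tau .
\]
Fix $z=u+iy$ with $y>0$ and set
\[
m=m_\tau(z),\quad\rho=\im m,\quad z_r=\omega_r(z),\quad\eta_r=\im z_r,\quad m_r'=m_r'(z_r).
\]
Then $dm_r'/dr=(m_r')^2$ and $|m_r'|\le\rho/\eta_r$. Consequently
\begin{equation}\label{omega}
\omega_r'(z)=\exp\int_r^\tau m'=\frac1{1-(\tau-r)m_r'},\qquad\re\omega_r'\ge\frac12,\qquad|\omega_r'|\le\frac{\eta_r}y .
\end{equation}
At time $r$ we describe a point $v\in\R$ by
\[
\zeta(v)=\frac1{v-z_r},\qquad P(v)=\im\zeta(v),\qquad\theta(v)=\int_{-\infty}^vP\in(0,\pi).
\]
Note that $P=\eta_r^{-1}\sin^2\theta$, and that $\zeta$ runs over a circle of diameter $1/\eta_r$ with $|d\zeta/d\theta|=1/\eta_r$. For configurations $x,\tilde x$ write $\zeta_j=\zeta(x_j)$, $\tilde\theta_j=\theta(\tilde x_j)$ and so on, and put
\[
S=\sum_j\zeta_j,\qquad\varphi_r(x)=\sum_j\theta_j,\qquad d_r(x,\tilde x)=\sum_j|\tilde\theta_j-\theta_j|.
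\]
Primes on $S$ denote derivatives in $z_r$, so that $S'=\sum\zeta_j^2$ and $|S^{(l)}|\le l!\,\eta_r^{-l}\im S$ for $l\geq1$. The decay in our estimates is measured by
\[
q_r=\int P^2d\mu_r=\frac12\Big(\frac\rho{\eta_r}-\re m_r'\Big),\qquad w_r=\exp\Big(-\int_r^\tau q\Big).
\]
From (\ref{omega}) and $q_r\le\rho/\eta_r$ we get
\begin{equation}\label{w}
w_r^2=\frac{y|\omega_r'(z)|}{\eta_r}\ge\frac y{2\eta_r},\qquad w_r\ge\frac y{\eta_r}.
\end{equation}
Finally let $A=A(z)=y\eta_0/\tau=y\rho+y^2/\tau$. If $A\ge2$, then $y\rho\ge1$ or $y^2\ge\tau$, and in both cases $\eta_0/y\le n+1$. Hence
\begin{equation}\label{integrals}
\int_0^\tau\frac\rho\eta\le2L,\qquad\int_0^r\frac1{\eta^2}\le\frac y{A\eta_r}\le\frac{2w_r^2}A,\qquad\int_0^\tau\frac1{w^2\eta^2}\le\frac2y\int_0^\tau\frac1\eta\le\frac{8L}A .
\end{equation}

Call a configuration of at most $2n$ particles \emph{regular at $r$} if
\[
\eta_r|S-m|+\eta_r^2|S'-m_r'|\prec1 .
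\]
Such a configuration satisfies $\sum_jP_j^2=\frac12(\im S/\eta_r-\re S')=q_r+O_\prec(\eta_r^{-2})$. In what follows, the exponents hidden in a conclusion may depend on those in the hypothesis. Let $N_x(v)=\#\{j:x_j\le v\}$ and $N_r(v)=\mu_r((-\infty,v])$. The first lemma follows the method of \cite{HL}.

\begin{lemma}\label{local}
(a) If $x(r_0)$ is regular at $r_0$ and $A\ge L^C$ with $C$ large enough, then w.o.p. $x(r)$ is regular for all $r\in[r_0,\tau]$.

(b) For the process started from $x(0)$, and for each $r$ and $v$, w.o.p. $N_{x(r)}(v)-N_r(v)\prec1$.
\end{lemma}

\begin{proof}
It\^o's formula gives
\begin{align}
dS&=\Big[(S-m)S'+\frac{\kappa-1}2S''\Big]dr-\sqrt\kappa\sum_j\zeta_j^2\,dB_j,\label{dS}\\
dS'&=\Big[(S')^2+(S-m)S''+\frac{\kappa-1}2S'''\Big]dr-2\sqrt\kappa\sum_j\zeta_j^3\,dB_j,\nonumber\\
d\varphi&=\frac12\im\big[m^2-(S-m)^2+(1-\kappa)S'\big]dr+\sqrt\kappa\sum_jP_j\,dB_j.\label{dphi}
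\end{align}
Put $E_1=\eta(S-m)$ and $E_2=\eta^2(S'-m')$, and stop when either has modulus $\sqrt A$. Let $d\ell=(\rho/\eta+A/\eta^2)dr$, which has total mass at most $3L$. In the equations for $E_1$ and $E_2$, the unknown is multiplied by $S'-\rho/\eta$ and by $S'+m'-2\rho/\eta$ respectively. Before stopping, both factors have real part at most $\sqrt A/\eta^2$, because $|S'|\le\im S/\eta$. It follows that $(1+|E_1|^2)^{1/2}$ has drift and bracket at most $C\,d\ell$. Likewise $(1+|E_2|^2)^{1/2}$ has drift at most $C(1+|E_1|)d\ell$ and bracket at most $C\,d\ell$. So both are $O_\prec(1)$ w.o.p., with exponents independent of $A$, and the stopping does not occur. This proves (a).

For (b), take $\tau=r>0$ and $z=v+iy$, where $y$ is chosen by continuity so that $A=L^C$. Along the characteristic, $\int\theta\,d\mu$ has derivative $\frac12\im m^2$. By (a), (\ref{integrals}) and (\ref{dphi}), w.o.p. $\varphi_\tau(x(\tau))-\int\theta\,d\mu_\tau\prec1$. At time $\tau$ we have the pointwise inequality
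\[
|\pi1_{(v,\infty)}-\theta-y\re\zeta|\le CyP .
\]
Integrate the expression on the left against $\sum_j\delta_{x_j}-\mu_\tau$, and use $y|S-m|\prec1$ and $y\rho\le A$.
\end{proof}

Call an $n$-particle configuration \emph{good at $r$} if $\int|N_x-N_r|P\le L^C$. By Lemma \ref{local}(b), Fubini's theorem and Markov's inequality, we can fix $C$ so that $x(r)$ is good w.o.p. for each $r$. Integration by parts shows that a good configuration is regular, and that it satisfies $S''-m_r''(z_r)\prec\eta_r^{-3}$. Any two good configurations satisfy $d_r(x,\tilde x)=\int|N_x-N_{\tilde x}|P\prec1$.

From now on $\Lambda=n^\eps$, with $\eps>0$ small and fixed, and $A(z)\ge\Lambda$. The next lemma says that the dynamics forgets everything except the phase $\varphi$.

\begin{lemma}\label{contraction}
Let $x,\tilde x$ solve (\ref{DBM}) from time $r_0$ with the same noise. Write $d_r=d_r(x(r),\tilde x(r))$ and $\Delta_r=\varphi_r(\tilde x(r))-\varphi_r(x(r))$. If $x(r_0)$ is regular and $d_{r_0}\prec1$, then w.o.p., for all $r\in[r_0,\tau]$,
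\[
d_r\le2d_{r_0},\qquad w_rd_r\le2b,\qquad\text{where }\ b=|\Delta_{r_0}|+w_{r_0}d_{r_0}.
\]
\end{lemma}

\begin{proof}
Assume $d_{r_0}>0$. Stop when either inequality becomes an equality or when $x$ violates the bound of Lemma \ref{local}(a). We have $d\theta_j=F_j\,dr+\sqrt\kappa P_j\,dB_j$, where
\[
F_j=P_j\sum_{k\ne j}\frac1{x_j-x_k}+\im\Big(m\zeta_j-\frac\kappa2\zeta_j^2\Big).
\]
Regard $F$ as a function of the angles. Since $P_jP_k(x_j-x_k)^2=\eta^2|\zeta_j-\zeta_k|^2\le1$,
\[
\frac{\partial F_j}{\partial\theta_k}=\frac{P_j}{P_k(x_j-x_k)^2}\ge P_j^2\qquad(k\ne j).
\]
Moreover $\sum_jF_j$ is the drift in (\ref{dphi}), so
\[
\Big|\sum_j\frac{\partial F_j}{\partial\theta_k}\Big|\le\frac{|S-m|}\eta+\frac C{\eta^2}.
\]
For almost every $r$, the segment from $\theta$ to $\tilde\theta$ consists of configurations with distinct points. They are all regular because $d_r\prec1$. Let $\mathcal J$ and $p_j$ be the averages of the Jacobian and of $P_j^2$ over this segment. Then $\delta=\tilde\theta-\theta$ has drift $\mathcal J\delta$. The matrix $(\mathcal J_{jk}-p_j)_{j,k}$ has nonnegative off-diagonal entries and column sums $-q_r+O_\prec(\eta^{-2})$, and $\sum_jp_j=q_r+O_\prec(\eta^{-2})$.

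The diffusion coefficient of $\delta_j$ is at most $\sqrt\kappa|\delta_j|/\eta$ in modulus, so $\delta_j$ has no local time at zero. By Tanaka's formula, the drift of $d_r$ is at most
\[
-q_rd_r+q_r|\Delta_r|+O_\prec(d_r\eta_r^{-2}).
\]
The drift of $\Delta_r$ is $O_\prec(d_r\eta_r^{-2})$, and both brackets grow at rate at most $\kappa d_r^2\eta_r^{-2}$.

Now apply (\ref{integrals}) up to the stopping time. Since $|\Delta_r|\le d_r$, w.o.p. $d_r\le d_{r_0}(1+O_\prec(\Lambda^{-1/2}))$. Since $d_r\le2b/w_r$, w.o.p. $\Delta_r-\Delta_{r_0}\prec b\Lambda^{-1/2}$. Since $dw_r=q_rw_r\,dr$, w.o.p.
\[
w_rd_r\le w_{r_0}d_{r_0}+\sup|\Delta|+O_\prec(b\Lambda^{-1/2})\le b(1+o(1)).
\]
Thus w.o.p. the stopping does not occur.
\end{proof}

We now consider observables located at $z=u+iy$, where $n^{-C}\le y\le1$. Let $G$ be a function of the particles lying in $[u-y,u+y]$, such that $|G|\le2n$ and $|G(x)-G(\tilde x)|\le n^C\|x-\tilde x\|_1$. We assume that $G$ is of one of two types.
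\begin{itemize}
\item Type I: $A(z)\ge\Lambda$ and $|G(x)-G(\tilde x)|\le2d_\tau(x,\tilde x)$. Put $r_*=\tau$.
\item Type II: $\Lambda\le A(z)\le5\Lambda$ and $|G|\le1$. Put $r_*=\tau-y^2\Lambda^{-5}$.
\end{itemize}
Type II allows oscillations much finer than the particle spacing. For $r\ge r_*$ we have $\eta_r<2y$ and hence $w_r>1/2$. Define
\[
\Phi_r(x)=\E[G(x(\tau))\mid x(r)=x].
\]

\begin{lemma}\label{twopoint}
Let $x$ be regular at $r$ and $d=d_r(x,\tilde x)\prec1$, and put $\Delta=\varphi_r(\tilde x)-\varphi_r(x)$. Up to an additive error $O(n^{-\infty})\min(1,\|x-\tilde x\|_1)$, the difference $|\Phi_r(x)-\Phi_r(\tilde x)|$ is at most
\begin{enumerate}
\item[(a)] $Cy(\tau-r)^{-1/2}d$, if $r_*\le r<\tau$;
\item[(b)] $\Lambda^3(|\Delta|+w_rd)$, if $r\le r_*$;
\item[(c)] $\Lambda^4(\dist(\Delta,\pi\mathbb Z)+w_r)$, if $r\le r_*$ and both configurations are good.
\end{enumerate}
\end{lemma}

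\begin{proof}
In each coupling below, $\|x-\tilde x\|_1$ does not increase. Exceptional events therefore contribute only the stated error.

(a) Here $G$ is of type II. Call the initial time $r_0$. We may assume $d\le\Lambda^{-2}$, since otherwise the bound follows from $|G|\le1$. By Lemma \ref{local}, w.o.p. $\sum_jy^2|\zeta_j|^2\le6\Lambda$ throughout $[r_0,\tau]$. So at most $C\Lambda$ of the points $u_j=x_j-\re z_r$ lie in $[-4y,4y]$. At time $r_0$, each of $[2y,3y]$ and $[-3y,-2y]$ then contains an interval of length $cy/\Lambda$ free of these points.

We claim that w.o.p. the middle thirds of these two gaps stay empty. Take $\chi\ge0$ supported in the gaps and equal to $1$ on their middle thirds, with $|\chi^{(l)}|\le C(\Lambda/y)^l$. The drift of $\sum_j\chi(u_j)$ is
\[
\sum_j\chi'(u_j)\Big(\sum_{k\ne j}\frac1{u_j-u_k}+\re m\Big)+\frac\kappa2\sum_j\chi''(u_j).
\]
After symmetrization, the terms with $|u_k|\le4y$ contribute $O(\Lambda^4/y^2)$. For $|u_j|\le3y$ and $|u_k|>4y$ we have $(u_j-u_k)^{-1}+\re\zeta_k=O(y|\zeta_k|^2)$. Since $S-m\prec1/y$, the sum over these $k$ plus $\re m$ is $O(\Lambda/y)$. So the whole drift is $O(\Lambda^4/y^2)$, and the bracket grows at rate $O(\Lambda^3/y^2)$. As $\tau-r_0\le y^2\Lambda^{-5}$, w.o.p. $\sum_j\chi(u_j)$ stays below $1$. This proves the claim.

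Let $J$ be the set of indices between the two gaps, and let $v=\tilde x-x$. Drive $\tilde x$ by the same noise as $x$, and add the drift $g_j=-2v_j/(\tau-r)$ for $j\in J$. This is well defined for $r<\tau$ by Picard iteration and (\ref{difference}). The extra drift decreases both $|v_j|$ and $|\tilde\theta_j-\theta_j|$, so the proof of $d_r\le2d$ in Lemma \ref{contraction} still applies. Switch the drift off if this bound, the regularity of $x$ or the claim fails.

Until then, corresponding angles of $x$ and $\tilde x$ differ by at most $2\Lambda^{-2}$, while the empty intervals have angular length at least $c/\Lambda$. For $j\in J$ and $k\notin J$ it follows that $|x_j-x_k|\ge c|x_k-z_r|/\Lambda$, and similarly for $\tilde x$. Hence
\[
\sum_{j\in J,\,k\notin J}\frac{|v_k|}{(x_j-x_k)(\tilde x_j-\tilde x_k)}\le C\Lambda^3\sum_k|\tilde\zeta_k-\zeta_k|\le\frac{C\Lambda^3d}y .
\]
By (\ref{difference}), $V=\sum_{j\in J}|v_j|$ satisfies $V'\le-2V/(\tau-r)+C\Lambda^3d/y$, and $V(r_0)\le Cyd$. Integrating,
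\[
V(r)\le Cyd\,\frac{\tau-r}{\tau-r_0},\qquad\|g\|_1\le\frac{Cyd}{\tau-r_0}.
\]
Thus w.o.p. the two configurations agree in $[u-y,u+y]$ at time $\tau$. By Girsanov's theorem and Pinsker's inequality, the extra drift changes the law of $\tilde x$ by at most $Cyd(\tau-r_0)^{-1/2}$ in total variation. This proves (a).

(b) Apply Lemma \ref{contraction} up to time $r_*$. Then use the hypothesis on $G$ for type I, and (a) for type II.

(c) Let $\pi l$ be the multiple of $\pi$ nearest to $\Delta$. Then $l\prec1$, and by symmetry we may take $l\ge0$. Add $l$ particles at $R$ to $x$ and $l$ particles at $-R$ to $\tilde x$, and relabel in increasing order. As $R\to\infty$, the two values of $\Phi_r$ tend to the original ones and the configurations remain regular. Their phase difference tends to $\Delta-\pi l$, and their distance is at most $d+\pi l$. Now apply (b).
\end{proof}

By (c), $\Phi_r$ is close to a $\pi$-periodic function of the phase. The phase is close to a Brownian motion, which flattens periodic functions at an explicit rate. This is where $\alpha$ arises.

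\begin{lemma}\label{mixing}
If $w_r\le1/2$, then $\Var\Phi_r(x(r))\le\Lambda^{13}w_r^{2\alpha}$.
\end{lemma}

\begin{proof}
Choose times $r_0>r_1>\dots>r_l=r$ with $1/(2\Lambda)<w_{r_0}\le1/2$ and $w_{r_{j+1}}=w_{r_j}/\Lambda$. By (\ref{w}), $w_r^2\ge1/(2n+2)$, so $l$ is bounded in terms of $\eps$. Let $\mathcal G_0$ be the set of configurations that are good at $r_0$. Let $\mathcal G_{j+1}$ be the set of those good at $r_{j+1}$ from which $x(r_j)\in\mathcal G_j$ with probability at least $1-n^{-3}$. By induction and Markov's inequality, $x(r_j)\in\mathcal G_j$ w.o.p.

Let $o_j$ be the oscillation of $\Phi_{r_j}$ on $\mathcal G_j$. Lemma \ref{twopoint}(c) gives $o_0\le C\Lambda^4$. The function
\[
\Psi(\vartheta)=\min\Big\{\sup_{\mathcal G_j}\Phi_{r_j},\ \inf_{x\in\mathcal G_j}\big[\Phi_{r_j}(x)+\Lambda^4\dist(\vartheta-\varphi_{r_j}(x),\pi\mathbb Z)\big]\Big\}
\]
is $\pi$-periodic and $\Lambda^4$-Lipschitz, with oscillation at most $o_j$. By the same lemma, $|\Phi_{r_j}-\Psi\circ\varphi_{r_j}|\le2\Lambda^4w_{r_j}$ on $\mathcal G_j$.

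Start the process at time $r_{j+1}$ from $x\in\mathcal G_{j+1}$ and integrate (\ref{dphi}) up to $r_j$. By Lemma \ref{local} and (\ref{integrals}), w.o.p. the drift integrates to $c_j+O_\prec(w_{r_j}^2)$, where $c_j$ is deterministic and independent of $x$. The bracket is $\kappa\log\Lambda+O_\prec(w_{r_j}^2)$. Writing the martingale as a time-changed Brownian motion, we obtain w.o.p.
\[
\varphi_{r_j}(x(r_j))=\varphi_{r_{j+1}}(x)+c_j+Z+O_\prec(w_{r_j}),
\]
where $Z$ is a centred Gaussian variable of variance $\kappa\log\Lambda$. Averaging over $Z$ multiplies the mode $e^{2ik\vartheta}$ of $\Psi$ by $\Lambda^{-2\kappa k^2}$. Therefore
\[
o_{j+1}\le C\Lambda^{-2\kappa}o_j+\Lambda^5w_{r_j},\qquad\text{and so}\qquad\frac{o_{j+1}}{w_{r_{j+1}}^\alpha}\le C\frac{o_j}{w_{r_j}^\alpha}+\Lambda^6 .
\]
Hence $o_l\le C\Lambda^6w_r^\alpha$, which proves the lemma.
\end{proof}

By parabolic regularity, $\Phi_r(x)$ is smooth for $r<\tau$ on the set of configurations with distinct points, where the process spends almost all its time. By (\ref{difference}), $|\partial_i\Phi_r|\le n^C$. The martingale $\Phi_r(x(r))$ is a stochastic integral with respect to $B$, and It\^o's formula on that set identifies the integrand. Thus
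\begin{equation}\label{clark}
\Var\Phi_{r_1}(x(r_1))=\kappa\int_0^{r_1}\E\|\nabla\Phi_r(x(r))\|_2^2\,dr .
\end{equation}

\begin{lemma}\label{gradient}
For almost every $r$ there is a random variable $a\ge0$ such that w.o.p. $|\partial_i\Phi_r(x(r))|\le aP_i+O(n^{-\infty})$ for all $i$, and
\[
\E[a^2\im S]\le\Lambda^{14}\,\frac{y^\alpha|\omega_r'(z)|}{\tau-r}.
\]
\end{lemma}

\begin{proof}
Put $a=0$ unless $x(r)$ is good. If $r>r_*$, take $a=Cy(\tau-r)^{-1/2}$ by Lemma \ref{twopoint}(a), and use $\im S\le6\Lambda/y$.

Let $r\le r_*$. Since $(\tau-r)/(y\eta_r)=\int_r^\tau\eta^{-2}\le1/\Lambda$, a good configuration has $\im S\le2\eta_r/(\tau-r)$. Also $\eta_r\le1+\sqrt T$, so (\ref{w}) gives $w_r^{2\alpha}\eta_r\le Cy^\alpha|\omega_r'|$. It is thus enough to achieve $\E a^2\le C\Lambda^{13}w_r^{2\alpha}$. If $w_r\ge1/\Lambda$, take $a=2\Lambda^3$ by Lemma \ref{twopoint}(b).

Suppose $w_r<1/\Lambda$. Then $\eta_r>\Lambda y$, so $\tau\rho\ge y$ and $y\rho\ge\Lambda/2$. Hence $\rho/2\le\im S\le2\rho$ for good configurations at any time. Put $D_r=\sum_i\partial_i\Phi_r(x(r))$. Apply Lemma \ref{twopoint}(b) infinitesimally in the directions $\mathbf 1=(1,\dots,1)$ and $e_i-(P_i/\im S)\mathbf 1$. The second direction leaves the phase unchanged to first order. We get $|D_r|\le C\Lambda^3\rho$ and
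\begin{equation}\label{grad}
\partial_i\Phi_r=P_i\Big(\frac{D_r}{\im S}+O(\Lambda^3w_r)\Big)+O(n^{-\infty}).
\end{equation}
It remains to bound $\E D_r^2/\rho^2$. Define $r_1$ by $\int_r^{r_1}q=1$. Then $w_{r_1}=ew_r<1/2$, so $r_1<r_*$. For $r'\in[r,r_1]$, square (\ref{grad}) at time $r'$ and sum over $i$. This gives, w.o.p.,
\[
q_{r'}D_{r'}^2/\rho^2\le C\|\nabla\Phi_{r'}\|_2^2+C\Lambda^6w_r^2q_{r'}+\Lambda^7\eta_{r'}^{-2}+O(n^{-\infty}).
\]
Since (\ref{DBM}) commutes with translations, $D$ is a martingale, and $\E D_r^2\le\E D_{r'}^2$. Take expectations and integrate over $r'$. By (\ref{integrals}), (\ref{clark}) and Lemma \ref{mixing}, $\E D_r^2/\rho^2\le C\Lambda^{13}w_r^{2\alpha}$.
\end{proof}

The last lemma allows us to sum over locations, whatever the shape of the spectrum.

\begin{lemma}\label{geometry}
For $0<y\le1$, $v\in\R$ and $\omega=\omega_r(u+iy)$,
\[
\int_\R\frac{|\omega'|\im\omega}{|\omega-v|^2}\,du\le C\log\frac2y .
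\]
The integrand varies by a bounded factor on each interval of length $y$.
\end{lemma}

\begin{proof}
Write $\omega-v=a+ib$ and $p=a^2+b^2$. Then $y\le b\le C$ and $da\ge du/2$. The imaginary part of $\omega-(\tau-r)m_r(\omega)=u+iy$ reads
\[
\int\frac{(\tau-r)\,d\mu_r(x)+\pi^{-1}y\,dx}{(x-v)^2-2a(x-v)+p}=1 .
\]
The left side is convex in $(a,p)$ and strictly decreasing in $p$. Along our curve, $p$ is therefore a convex function of $a$, and it has at most two intervals of monotonicity. Now $b|d\omega|\le(b+|a|)\,da+|dp|/2$ and $\sqrt p\ge\max(|a|,y)$. So the part $|a|\le1/y$ contributes at most
\[
\int\frac{2\,da}{\sqrt p}+\int\frac{|dp|}{2p}\le C\log\frac2y .
\]
The part $|a|>1/y$ contributes $O(1)$, because $|\omega'|\le C/y$. The last assertion follows from the Schwarz--Pick lemma, since $i\omega'$ and $1/(v-\omega)$ map the upper half-plane into itself.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
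Fix a small $\delta>0$. Let $k\ge1$ be a power of $2$, and let $f$ be real with Fourier transform supported in $[-2k,2k]$. We show that
\begin{equation}\label{block}
\Var\sum_jf(x_j(\tau))\le Ck^{2-\alpha+\delta}\|f\|_2^2 .
\end{equation}
Part (i) then follows by taking $\delta<2(s-s_\beta)$ and adding the standard deviations of the dyadic frequency blocks of a function in $H^s$.

Since $\|f\|_\infty^2\le Ck\|f\|_2^2$, the bound (\ref{block}) is trivial for $k\ge n^{2/\delta}$. Let $\mathcal U$ be the set of points within distance $2n^2$ of an initial particle. By (\ref{displacement}), with probability $1-O(n^{-3})$ all particles at time $\tau$ are at distance at least $n^2$ from $\mathcal U^c$.

\emph{The range $n^{1/8}\le k\le n^{2/\delta}$.} To a dyadic interval $I$ with centre $u$ and length $y_I$ attach the point $z_I=u+iy_I$. Starting from the unit intervals, halve $I$ as long as $y_I>1/k$ and $A(z_I)>5\Lambda$. By Harnack's inequality for $\im\omega_0$, one halving reduces $A$ by a factor less than $5$. So every terminal interval has $A(z_I)\ge\Lambda$, and it has $y_I=1/k$ or $A(z_I)\le5\Lambda$.

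Take a smooth partition of unity $(\chi_J)$ indexed by the dyadic intervals of length $1/k$, with $\chi_J$ supported in the double of $J$ and $|\chi_J'|\le Ck$. For terminal $I$ put
\[
f_I=f\sum_{J\subseteq I}\chi_J,\qquad c_I=11\Lambda\sup\big(|f_I|+|f_I'|/k\big).
\]
The Sobolev inequality on intervals of length $2/k$, together with $\|f^{(l)}\|_2\le(2k)^l\|f\|_2$, gives $\sum_Ic_I^2\le C\Lambda^2k\|f\|_2^2$. The intervals disjoint from $\mathcal U$ together contribute $O(k\|f\|_2^2/n)$ to the second moment. We discard them, and at most $n^C$ intervals remain.

Let $G_I=c_I^{-1}\sum_jf_I(x_j)$. If $y_I=1/k$, this is of type I. Otherwise truncate it to $[-1,1]$, which makes it of type II. The truncation changes nothing w.o.p., because the support of $f_I$ contains at most $2y_I\im S\le11\Lambda$ particles.

Index the objects belonging to $z_I$ by $I$, and let $\nu_I=y_I|\omega_r'(z_I)|$. There are $O(L)$ different lengths, so Lemma \ref{geometry} gives $\sup_v\sum_I\nu_IP^I(v)\le CL^2$. By the Cauchy--Schwarz inequality and Lemma \ref{gradient},
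\[
\E\sum_i\Big(\sum_Ic_Ia_IP^I_i\Big)^2\le CL^2\sum_I\frac{c_I^2}{\nu_I}\E[a_I^2\im S^I]\le\frac{CL^2\Lambda^{14}k^{1-\alpha}}{\tau-r}\sum_Ic_I^2 .
\]
Insert this in (\ref{clark}) for $\sum_Ic_IG_I$. On a final time interval of length $n^{-C'}$, with $C'$ large, use $|\partial_i\Phi_r^I|\le n^C$ instead. The variance is then at most $\Lambda^{17}k^{2-\alpha}\|f\|_2^2$, and the choice $\eps=\delta/136$ gives (\ref{block}).

\emph{The range $k\le n^{1/8}$.} Put $y=1/k$. Then $A\ge y^2/\tau\ge\Lambda$ for every $u$. Solving (\ref{dS}) with the integrating factor (\ref{omega}) gives
\begin{equation}\label{expansion}
\sum_j\frac1{x_j(\tau)-z}=m+\frac{\kappa-1}2\frac{\omega_0''(z)}{\omega_0'(z)}-\sqrt\kappa\sum_j\int_0^\tau\omega_r'\zeta_j^2\,dB_j+\int_0^\tau\omega_r'R_r\,dr,
\end{equation}
where $R_r=(S-m)(S'-m_r')+\frac{\kappa-1}2(S''-m_r''(z_r))$. We can write
\[
f(v)=\int F(u)\im\frac1{v-u-iy}\,du,\qquad\|F\|_2\le C\|f\|_2,
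\]
by taking $\hat F(\xi)=\pi^{-1}e^{y|\xi|}\hat f(\xi)$. The part of this integral over $\mathcal U^c$ is $O(\sqrt k\|F\|_2)$ everywhere, and $O(n^{-3}\|F\|_2)$ at distance $n^2$ from $\mathcal U^c$. So we may assume that $F$ is supported in $\mathcal U$. We integrate the imaginary part of (\ref{expansion}) against $F$.

For a good configuration, $R_r\prec\eta_r^{-3}$ and $R_r\prec\eta_r^{-2}(\im S+\rho)$. Hence $|\omega_r'R_r|^2\prec k^5(\im S+\rho)$. By Lemma \ref{geometry}, $\int(\im S+\rho)\,du\prec n$. Exceptional events are negligible because $|\mathcal U|\le4n^3$. The last term of (\ref{expansion}) thus contributes a second moment $O_\prec(\tau^2k^5n\|F\|_2^2)=o(\|f\|_2^2)$.

By the Cauchy--Schwarz inequality, Lemma \ref{geometry} and (\ref{omega}), the martingale term contributes at most
\[
\kappa\int_0^\tau\E\sum_j\Big(\int|F|\frac{|\omega_r'|P_j}{\eta_r}du\Big)^2dr\le Ck\log(2k)\int F^2\int_0^\tau\frac{\E\im S}{\eta_r}\,dr\,du .
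\]
As in the proof of Lemma \ref{gradient}, $\E\im S/\eta_r\le3/(\tau-r)$. It is also at most $nk^2$, so the inner integral is at most $C\log(2k)$. This proves (\ref{block}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
For fixed non-real $z$, the last term of (\ref{expansion}) tends to zero in $L^2$. Consider the martingale terms for $(\tau,z)$ and $(\tilde\tau,\tilde z)$, where $\tilde\tau\le\tau$. By Lemma \ref{local}(b), we may replace $\sum_j\delta_{x_j}$ by $\mu_r$ in their joint bracket, with an error tending to zero in $L^1$. The result is
\[
\kappa\,\partial_z\partial_{\tilde z}\int_0^{\tilde\tau}\!\!\int\frac{d\mu_r(v)\,dr}{(v-z_r)(v-\tilde z_r)}
=\kappa\,\partial_z\partial_{\tilde z}\int_0^{\tilde\tau}\frac{m-\tilde m}{z_r-\tilde z_r}\,dr
=\kappa\,\partial_z\partial_{\tilde z}\log\frac{z_0-\tilde z_0}{z_{\tilde\tau}-\tilde z}.
\]
Take $\tau=\sigma^2(e^{2t_1}-1)/n$ and $\tilde\tau=\sigma^2(e^{2t_2}-1)/n$. Since $X_0^n\to X_0$, we have $e^{-t_2}\omega_{\tilde\tau}(e^{t_1}z)\to h_{t_1}^{t_2}(z)$ and $\omega_0(e^{t_1}z)\to h_{t_1}(z)$ locally uniformly. In the variables of (\ref{SDE}), the brackets therefore converge to (\ref{cov}).

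The martingale central limit theorem now proves (ii) for linear combinations of the functions $(\cdot-z)^{-1}$, and (\ref{expansion}) gives the mean stated in Section 2. These combinations are dense in $H^s$, by uniqueness of the Laplace transform. Part (i) extends both the convergence and the covariance to all of $H^s$.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{lower}

The main case is $\beta>4$ and $1/2<s<1-\kappa$. Let $\lambda_1,\dots,\lambda_N$ have the law (\ref{gibbs}) with $n=N$ and $\sigma=1$, and let $\rho_N$ be the one-point density, normalized to have mass one. We show that $\rho_N$ oscillates too much for the variance bound to hold. Until the final proof, $t$ denotes a Fourier variable.

The first lemma is a Gaussian relative of the matrix differential equations for Selberg integrals in \cite{FR}. Let $e_1,\dots,e_N$ be the standard basis of $\mathbb C^N$, and define
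\[
a_j=\sqrt{1-j/N},\qquad Qe_j=a_je_{j+1},\qquad J=Q+Q^*,\qquad De_j=e_j/j .
\]

\begin{lemma}\label{ode}
The Fourier transform $\int e^{itv}\rho_N(v)\,dv$ is the first component $u_1(t)$ of the solution of
\begin{equation}\label{wave}
u'=iJu-\frac{\kappa t}NDu,\qquad u(0)=e_1 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal H=z\partial_z-N^{-1}\partial_z^2$. Its monic polynomial eigenfunctions are rescaled Hermite polynomials, with $\mathcal H\pi_k=k\pi_k$ and $z\pi_k=\pi_{k+1}+(k/N)\pi_{k-1}$. The generator of (\ref{SDE}) maps $p(z)=\prod_j(z-\lambda_j)$ to $(\mathcal H-N)p$. Its Dirichlet form under (\ref{gibbs}) is $\frac\kappa N\E\,\nabla F\cdot\nabla G$. Hence, for smooth bounded $G$ with bounded derivatives,
\[
(\mathcal H-N)\E[p(z)G]=\frac\kappa N\E\sum_j\frac{p(z)}{z-\lambda_j}\partial_jG .
\]
The choice $G=1$ gives $\E p=\pi_N$. Put
\[
W(t,z)=\frac1N\E\sum_je^{it\lambda_j}\frac{p(z)}{z-\lambda_j}=\sum_{k<N}W_k(t)\pi_k(z).
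\]
Then $W(0,\cdot)=\pi_N'/N=\pi_{N-1}$, and $W_{N-1}$ is the Fourier transform of $\rho_N$. The choice $G=\frac1N\sum_je^{it\lambda_j}$ gives $(\mathcal H-N)(z+i\partial_t)W=i\kappa tW/N$. With $W_{-1}=W_N=0$, this says
\[
W_k'=i\Big(W_{k-1}+\frac{k+1}NW_{k+1}\Big)-\frac{\kappa t}{N(N-k)}W_k .
\]
Now set $u_j=W_{N-j}/(a_1\cdots a_{j-1})$.
\end{proof}

Equation (\ref{wave}) describes a damped wave that leaves the site $j=1$. Its part with $J\approx0$ has to come back by time about $2N$, and the final approach reduces its amplitude by at most about $N^{-\kappa}$. The next lemma makes this precise. Fix a smooth $\chi_0$ with values in $[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-\frac12,\frac12]$.

\begin{lemma}\label{oscillation}
If $1/2<s<1-\kappa$, there is $c_0>0$ such that $\|(\chi_0\rho_N)'\|_{H^{-s}}\ge N^{c_0}$ for all large $N$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails along a sequence of $N$, for a small $c_0$ chosen below. Fix $p\in(\kappa,1-s)$, so that $p<1/2$. Fix $\eps\in(0,\frac1{10})$ with $\kappa(1+5\eps)\le p(1-4\eps)$. Let $\chi\not\equiv0$ be smooth, with values in $[0,1]$ and support in $[-\eps,\eps]$. Write $\X=-i\,d/dt$ and $U=\chi(\X)u$, which is the convolution of $u$ with a fixed Schwartz function. By (\ref{wave}), $|u(t)|\le e^{-\kappa t^2/2N^2}$, and so $|U|\le C$. Here $|\cdot|$ is the norm in $\mathbb C^N$, and $\|\cdot\|$ will be the norm in $L^2(dt)$. Put $t_1=N^{1/3}$, $t_2=(2+\eps)N$ and $L=\log N$.

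\emph{Step 1. There are $\delta,c>0$ such that, for $t_1\le T\le t_2$ and $j\le\delta T$,}
\begin{equation}\label{wall}
\int_{|t-T|\le\eps T}|U_j|^2dt\le N^{-c}.
\end{equation}
Take a smooth $\psi$ with $N^{-10}\le\psi\le1$, equal to $1$ for $|t-T|\le2\eps T$ and to $N^{-10}$ for $|t-T|\ge3\eps T$, and with $|(\log\psi)^{(l)}|\le C_lLT^{-l}$. Let $\gamma(t)$ be $t/N$ truncated at $\pm(2+10\eps)$. Put $Z_j=\chi(\X)(\psi u_j)$, $Z_0=0$ and $a_0=1$. Multiply (\ref{wave}) by $\psi$ and apply $\chi(\X)$. This gives
\begin{gather}
a_jZ_{j+1}+a_{j-1}Z_{j-1}=\X Z_j+i\Big(\frac{\psi'}\psi-\frac{\kappa\gamma}j\Big)Z_j+r_j,\label{sideways}\\
\|r_j\|\le C\Big(\frac L{T^2}+\frac1{Nj}\Big)\|\psi u_j\|+CN^{-9}.\nonumber
\end{gather}
We used that the commutator of $\chi(\X)$ with a function has norm at most $C$ times the Lipschitz constant of that function. Define
\[
\mathcal E_j=a_j^2\big(\|Z_j\|^2+\|Z_{j+1}\|^2\big)-a_j\re\langle\X Z_j,Z_{j+1}\rangle .
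\]
Since $\|\X Z_j\|\le\eps\|Z_j\|$, we have $\mathcal E_j\ge(1-4\eps)(\|Z_j\|^2+\|Z_{j+1}\|^2)$ when $j\le\delta T$ and $\delta\le\eps$. Take the real inner product of (\ref{sideways}) with $a_jZ_{j+1}-a_{j-1}Z_{j-1}$. As $a_j\le a_{j-1}$, we get
\[
\mathcal E_j-\mathcal E_{j-1}\le\Big(\frac pj+\frac{CL}T\Big)(\mathcal E_j+\mathcal E_{j-1})+2\|r_j\|\big(\mathcal E_j^{1/2}+\mathcal E_{j-1}^{1/2}\big).
\]
Iterate from $\mathcal E_0=\|Z_1\|^2$. By the Cauchy--Schwarz inequality, $p<1/2$ and $\sum_l\|\psi u_l\|^2\le CT$,
\[
\mathcal E_j^{1/2}\le CN^{C\delta}\Big(j^p\|Z_1\|+\sum_{l\le j}\Big(\frac jl\Big)^p\|r_l\|\Big)\le CN^{C\delta}\Big(T^p\|Z_1\|+\frac LT+\frac{T^{p+1/2}}N\Big).
\]
The derivative bounds on $\psi$ show that $\chi(\X)\psi(1-\chi_0(\X))$ has norm $O(N^{-\infty})$. Also $\chi_0(\X)u_1$ is the Fourier transform of $\chi_0\rho_N$. Our assumption therefore gives $\|Z_1\|\le CT^{s-1}N^{c_0}$. Since $p+s<1$ and $T\ge N^{1/3}$, the bound on $\mathcal E_j$ is a negative power of $N$ when $\delta$ and $c_0$ are small. Finally $U_j=Z_j+O(N^{-\infty})$ for $|t-T|\le\eps T$, which proves (\ref{wall}).

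Covering $[t_1,t_2]$ by $O(L)$ such windows, we obtain
\begin{equation}\label{away}
\int_{t_1}^{t_2}\sum_{j\le\delta t/2}\frac{|U_j|^2}j\,dt=o(1),\qquad\text{and hence}\qquad\int_{t_1}^{t_2}\Big(|DU|^2+\frac{|DU|}N\Big)dt=o(1).
\end{equation}

\emph{Step 2. $|U(t_2)|$ is bounded away from zero.} By Duhamel's formula, $|u(t)-e^{itJ}e_1|\le\kappa t^2/N$. So $|U(t_1)|=|\chi(J)e_1|+o(1)$. This has a positive limit, because the spectral measure of $J$ at $e_1$ tends to the semicircle law. Next,
\begin{equation}\label{U}
U'=iJU-\frac{\kappa t}NDU+\frac1NDg,\qquad|g|\le C,
\end{equation}
where $g$ comes from the commutator of $\chi(\X)$ with $t$. By (\ref{away}), $(|U|^2)'\ge-4\kappa|U|^2/(\delta N)$ up to a term whose modulus has integral $o(1)$. Gronwall's inequality proves the claim.

\emph{Step 3. $|U(t_2)|$ tends to zero.} Let $V=i(Q-Q^*)$, a Hermitian matrix of norm at most $2$. Direct computation gives
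\[
i[V,J]=2e_1e_1^*-\frac2N,\qquad[D^{-1},V]=iJ .
\]
Fix $b>0$ and let $K=e^{bV}$. The second identity shows that $[D^{-1},e^{aV}]$ has norm at most $C_b$ for $|a|\le2b$. Since $[e^{aV},D]=D[D^{-1},e^{aV}]D$, it follows that
\[
|\langle e_1,e^{aV}U\rangle|\le|De^{aV}U|\le C_b|DU|,\qquad\re\langle KU,KDU\rangle\ge-C_b|DU|^2 .
\]
The first identity gives
\[
i[K,J]=-\frac{2b}NK+2\int_0^be^{aV}e_1e_1^*e^{(b-a)V}da .
\]
Together with (\ref{U}), these yield
\[
(|KU|^2)'\le-\frac{4b}N|KU|^2+C_b\Big(|DU|^2+\frac{|DU|}N\Big).
\]
Integrate over $[t_1,t_2]$, and use (\ref{away}) and $e^{-2b}\le K\le e^{2b}$. We get $\limsup|U(t_2)|^2\le Ce^{-4b\eps}$, with $C$ independent of $b$. Letting $b\to\infty$ contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
By dilation we may take $\sigma=1$. We may also increase $s$, so it suffices to treat $0<s<1/2$ for all $\beta$, and $1/2<s<1-\kappa$ for $\beta>4$. Let $F_N(f)=\sum_jf(\lambda_j)$, and let $F_N^{\circ}(f)$ be the difference of two independent copies of $F_N(f)$.

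Let $0<s<1/2$. The functions $k^{-s}\chi_0(v)\cos kv$, $k\geq1$, are bounded in the Banach space of continuous $H^s$ functions supported in $[-1,1]$. For smooth compactly supported $f$, Johansson \cite{J} proved that the centred $F_N(f)$ is asymptotically Gaussian, with variance a positive multiple of the squared $H^{1/2}$ seminorm of $f(2\cos\vartheta)$ on the circle. For our functions this is of order $k^{1-2s}$, which is unbounded. By the Banach--Steinhaus theorem for operators with values in $L^0$, the family $F_N^\circ(f)$ is not tight for some $f$ in that space. This gives (i). After a dilation it also gives (ii), with all particles starting at the origin.

Let $1/2<s<1-\kappa$. By Lemma \ref{oscillation} and duality, there is a smooth real $g$ with $\|g\|_{H^s}\le1$ and $\int g'\chi_0\rho_N\ge N^{c_0}/2$. Then $f_N=g\chi_0$ satisfies $\|f_N\|_{H^s}\le C$ and $\int f_N'\rho_N\ge N^{c_0}/3$. The variable $Z=\kappa^{-1/2}\sum_j\lambda_j$ is standard Gaussian. Integration by parts in the direction $(1,\dots,1)$ gives
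\[
\E[ZF_N(f_N)]=\sqrt\kappa\int f_N'\rho_N .
\]
By H\"older's and Jensen's inequalities,
\begin{equation}\label{big}
\|F_N^\circ(f_N)\|_{L^{5/4}}\ge cN^{c_0}.
\end{equation}
In particular $\Var F_N(f_N)\to\infty$, and (i) follows from the uniform boundedness principle.

For (ii), note that by (\ref{big}) there is an integer $K=K_N\ge1$ with
\[
\mathbf P\big(|F_N^\circ(f_N)|\ge c'N^{c_0}K^{3/4}\big)\ge1/K .
\]
Otherwise we would have a weak $L^{4/3}$ bound that contradicts (\ref{big}) for small $c'$. Use the representation of $\lambda_t$ as $x(T/n)$ with $T=1-e^{-2t}$, and take $n=NK\lceil N^{c_0}\rceil$. Place $N$ particles at each of $K$ sites, and the rest at the origin. As the sites move far from each other and from the origin, the groups become independent. Each small group becomes a translate of the $N$-particle ensemble dilated by $\ell=(TN/n)^{1/2}$.

Let $f_N^*$ be the sum of the translates of $f_N(\cdot/\ell)$ to the $K$ sites. For distant sites, $\|f_N^*\|_{H^s}^2\le CK/\ell\le CK^{3/2}N^{c_0/2}$. Hence
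\[
f=\sum_NN^{-c_0/2}K_N^{-3/4}f_N^*
\]
converges in $H^s$ when $N$ runs through a sparse sequence. Choose the sites successively, far from all earlier ones. For each corresponding $n$, the difference of two independent copies of the linear statistic of $f$ is then, up to an error tending to zero in probability, a sum of independent symmetric terms. With probability at least $1-1/e$, one of these terms has modulus at least $c'N^{c_0/2}$. By L\'evy's inequality, so does the sum with probability at least $(1-1/e)/2$. No centring can therefore make the statistics tight. For all other $n$, start every particle at the origin. Then $X_0^n\to\delta_0$, and (ii) is proved.
\end{proof}

\end{document}
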